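\documentclass[a4paper,10pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rd}{\partial}
\newcommand{\Si}{\Sigma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

\title{Area Comparison and Splitting along Einstein\\ and Quasi-Einstein Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine exactly which induced metrics on a closed, two-sided, locally area-minimising hypersurface $\Si$ force an $n$-manifold of scalar curvature at least $S_0$ to split near $\Si$. For every $n\geq3$ and $S_0\in\R$, they are the Einstein metrics of scalar curvature $S_0$, which give a product, and certain quasi-Einstein metrics, which give a warped product (Theorem \ref{split}). This removes the hypotheses on the $\sigma$-constant from the theorems of Cai and Moraru, and the hypothesis of non-negative Ricci curvature from those of Barros--Cruz--Batista--Sousa, Deng and Mendes. The splitting comes from a quantitative area comparison theorem (Theorem \ref{comp}). Every other metric allowed by the stability inequality is realised on a strictly area-minimising hypersurface of a closed manifold (Theorem \ref{converse}).
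\end{abstract}

\section{Introduction}
\noindent
In a manifold of non-negative Ricci curvature, area cannot increase as one moves equidistantly away from a closed, two-sided minimal hypersurface $\Si$. This is a case of the Heintze--Karcher comparison theorem \cite{HK}, and it forces the metric to be a product near $\Si$ when $\Si$ minimises area. We ask for which hypersurfaces such a rigidity survives when the ambient manifold $M$ satisfies only a scalar curvature bound $S^M\geq S_0$.
\medskip

\noindent
Throughout, $M$ is a smooth Riemannian manifold of dimension $n\geq3$, not necessarily complete, and $\Si$ is connected. We write $g$ for the induced metric of $\Si$, and $Ric$, $S$ and $A(\Si)$ for its Ricci curvature, scalar curvature and area. The unit normal, second fundamental form and mean curvature are $\nu$, $B$ and $H$. We call $\Si$ \emph{locally area-minimising} if no sufficiently $C^2$-small normal graph over it has smaller area. An Einstein surface means a surface of constant curvature.
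\medskip

\noindent
For $n=3$ the answer grew out of the work of Schoen and Yau \cite{SY} and of Fischer-Colbrie and Schoen \cite{FCS}. A closed, two-sided, locally area-minimising surface satisfies $S_0A(\Si)\leq4\pi\chi(\Si)$, and in the case of equality it has a product neighbourhood. The splitting is due to Cai and Galloway \cite{CG1} for $S_0=0$, to Bray, Brendle and Neves \cite{BBN} for $S_0>0$, and to Nunes \cite{Nun} for $S_0<0$. Micallef and Moraru \cite{MM} derived all three cases from one area comparison theorem for constant mean curvature foliations.
\medskip

\noindent
In higher dimensions the part of the Euler characteristic has been played by the $\sigma$-constant $\sigma(\Si)$, the supremum of the Yamabe constants of all conformal classes on $\Si$. Cai \cite{Cai} proved the splitting when $S_0=0$ and $\sigma(\Si)\leq0$. For $S_0<0$, Moraru settled the equality case of an area bound of Cai and Galloway \cite{CG2}.

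\begin{thm}[Moraru {\cite[Theorem 3]{Mor}}]\label{moraru}
Suppose that $M$ is complete, $n\geq4$ and $S^M\geq S_0$ with $S_0<0$. If a closed, two-sided, area-minimising hypersurface satisfies $S_0A(\Si)^{2/(n-1)}=\sigma(\Si)$, then $g$ is Einstein and the metric of $M$ near $\Si$ is $g+dt^2$.
\end{thm}

\noindent
Behind this lies the comparison theorem \cite[Theorem 4]{Mor}. It says that nearby constant mean curvature leaves have area at most $A(\Si)$ when $S_0\leq0$, $\sigma(\Si)\leq0$ and, along $\Si$,
\[
\text{(i) } B=0,\quad \text{(ii) } Ric^M(\nu,\nu)=0,\quad \text{(iii) } S^M=S_0,\quad \text{(iv) } g \text{ attains } \sigma(\Si).
\]
Moraru showed by examples that (i)--(iii) do not suffice when $n\geq4$. His method has since been carried over to free boundary hypersurfaces and initial data sets \cite{BC,AM}, and Chen and Jin \cite{CJ} applied it to products of hyperbolic 3-manifolds with a circle. Condition (iv), however, compares $g$ with all other metrics on $\Si$ and can rarely be checked. For hyperbolic manifolds of dimension at least four it is an open conjecture of Schoen; see \cite{Sch,CJ,McC}.
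\medskip

\noindent
Less is known for $S_0>0$, where no area bound in terms of $\sigma(\Si)$ is possible \cite{Mor}. Splitting along a round sphere was proved by Barros, Cruz, Batista and Sousa \cite{BCBS} and Mendes \cite{Men} for $n=5$, and by Deng \cite{Den} for general $n$. These theorems, like the recent free boundary version of Lee \cite{Lee}, assume in addition that $Ric^M\geq0$.
\medskip

\noindent
We show that the splitting is governed, in all dimensions and for all signs of $S_0$, by a differential equation for $g$.

\begin{defn}\label{crit}
A metric $g$ on a closed $(n-1)$-manifold $\Si$ is \emph{$S_0$-critical} if there is a smooth function $u>0$ on $\Si$, its \emph{potential}, such that
\begin{equation}\label{qe}
Ric-\frac2u\nabla^2u=\frac{S_0}{n-1}\,g.
\end{equation}
\end{defn}

\noindent
Every Einstein metric with $S=S_0$ is $S_0$-critical, with $u=1$. In general \eqref{qe} is the quasi-Einstein equation with parameter $2$, which also describes static near-horizon geometries \cite{CSW,BGKW}. Its trace is $-2\Delta u+Su=S_0u$. Hence, if we put
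\[
\lambda(g):=\text{the lowest eigenvalue of }-2\Delta+S,
\]
an $S_0$-critical metric has $\lambda(g)=S_0$, and its potential is unique up to a constant factor. The traced equation also says that $g+u^2dt^2$ has scalar curvature $S_0$. Our main result is the following.

\begin{thm}[Splitting]\label{split}
Let $n\geq3$ and $S_0\in\R$, and let $M$ be an $n$-manifold with $S^M\geq S_0$. Let $\Si\subset M$ be a closed, two-sided, locally area-minimising hypersurface whose induced metric $g$ is $S_0$-critical with potential $u$. Then a neighbourhood of $\Si$ is isometric to
\[
\big(\Si\times(-\delta,\delta),\ g+u^2dt^2\big)
\]
for some $\delta>0$, with $\Si$ corresponding to $t=0$. If, moreover, $M$ is complete and connected and $\Si$ has least area among the immersions homotopic to it, then $(\Si\times\R,\,g+u^2dt^2)$ is a Riemannian covering of $M$.
\end{thm}

\noindent
We deduce it from a comparison theorem which also measures the loss of area. For a foliation $\{\Si_t\}$ we denote by $\rho_t>0$ the lapse function, that is, the normal speed of the leaves. The normal $\nu_t$ points towards increasing $t$, and the mean curvature is $\dv_{\Si_t}\nu_t$.

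\begin{thm}[Area Comparison]\label{comp}
Let $n\geq3$ and $S_0\in\R$, and let $M$ be an $n$-manifold with $S^M\geq S_0$. Let $\Si\subset M$ be a closed, two-sided, stable minimal hypersurface whose induced metric is $S_0$-critical. Then a neighbourhood of $\Si=\Si_0$ is smoothly foliated by closed hypersurfaces $\Si_t$, $|t|<\ep$, of constant mean curvature $H(t)$. Given any such foliation, put
\[
D(t):=\int_{\Si_t}\big(S^M-S_0+|B_t|^2\big)\rho_t^2\,d\mu_t\geq0.
\]
For every $\theta\in(0,1)$ there is $\delta>0$ such that, for $|t|<\delta$, we have $tH(t)\leq0$ and
\begin{equation}\label{compineq}
A(\Si_t)\leq A(\Si)-\frac\theta2\int_0^t(t-s)D(s)\,ds\leq A(\Si).
\end{equation}
\end{thm}

\noindent
The stability inequality shows that $\lambda(g)\geq S_0$ for every closed, two-sided, stable minimal hypersurface; see \eqref{stab} below. Among the metrics that pass this test, the preceding theorems cannot be extended to a single further one.

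\begin{thm}[Optimality]\label{converse}
Let $(\Si,g)$ be a closed, connected $(n-1)$-manifold, $n\geq3$, with $\lambda(g)\geq S_0$, and suppose that $g$ is not $S_0$-critical. Then $M=\Si\times\Sp^1$ carries a smooth metric such that
\begin{enumerate}
\item[(a)] $\Si\times\{0\}$ is totally geodesic and has induced metric $g$;
\item[(b)] $S^M\geq S_0$, with strict inequality away from $\Si\times\{0\}$;
\item[(c)] every other closed embedded hypersurface homologous to $\Si\times\{0\}$ modulo $2$ has strictly larger area.
\end{enumerate}
\end{thm}

\noindent
Let us compare the hypotheses with the earlier ones. In the setting of Theorem \ref{moraru}, stability alone implies that $g$ is Einstein with $S=S_0$ \cite[Proposition 8]{Mor}. So Theorem \ref{split} contains Theorem \ref{moraru}. Likewise, (i)--(iii) imply that $\Si$ is stable and that $S=S_0$, and a metric attaining a non-positive $\sigma$-constant is Einstein \cite[p.~126]{Sch}. So Theorem \ref{comp} contains \cite[Theorem 4]{Mor}. Together with Theorem \ref{converse}, it shows that the exact replacement for (iv) is that $g$ be Einstein, with no restriction on the sign of $S_0$ or of $\sigma(\Si)$. The Einstein metric need not maximise the Yamabe constant even locally.

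\begin{cor}\label{einstein}
Let $S^M\geq S_0$. A closed, two-sided, locally area-minimising hypersurface which is Einstein with scalar curvature $S_0$ has a product neighbourhood. In particular this holds, for every $n\geq3$, when
\begin{enumerate}
\item[(a)] $S^M\geq(n-1)(n-2)$ and $\Si$ is isometric to the unit sphere $\Sp^{n-1}$;
\item[(b)] $S^M\geq0$ and $\Si$ is Ricci-flat;
\item[(c)] $S^M\geq-(n-1)(n-2)$ and $\Si$ is hyperbolic.
\end{enumerate}
\end{cor}

\noindent
Case (a) takes the splitting of Bray, Brendle and Neves to all dimensions. Case (c) does the same for \cite[Corollary 6]{Mor}, which is the case $n=4$, and it does not rely on Schoen's conjecture. Case (b) goes beyond \cite{Cai}: a simply connected Calabi--Yau threefold is Ricci-flat but has $\sigma>0$, by \cite{GL}. We can also drop the assumption $Ric^M\geq0$ from the rigidity theorems of \cite{BCBS,Den,Men}.

\begin{cor}\label{positive}
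Let $S^M\geq(n-1)(n-2)$ and let $\Si$ be closed, two-sided and locally area-minimising.
\begin{enumerate}
\item[(a)] If $\Si$ is Einstein, then $A(\Si)\leq\Vol(\Sp^{n-1})$.
\item[(b)] If $n=5$, then $A(\Si)\leq\Vol(\Sp^4)+\frac1{12}\int_\Si|Ric-\frac S4g|^2d\mu$.
\end{enumerate}
In either case, equality implies that a neighbourhood of $\Si$ is isometric to the product $\Sp^{n-1}\times(-\delta,\delta)$.
\end{cor}

\noindent
The two inequalities are known; the new part is the splitting. Finally, the warped products in Theorem \ref{split} do occur. For every $n\geq4$ and $S_0>0$ there are $S_0$-critical metrics with non-constant potential (Proposition \ref{examples}). For these, $M$ is rigid near $\Si$ although condition (ii) fails.
\medskip

\noindent
The use of a constant mean curvature foliation comes from \cite{Cai,BBN,Nun,MM}, and we follow \cite{Mor} in integrating the equation for $H'(t)$ against the square of a test function. There the test function solves the Yamabe problem, the term $|B_t|^2$ is discarded, and (iv) gives the rest a sign. Without (iv) there is no such sign. We show instead that, for a different test function, the error is at most $C\|g_t-g\|^2_{L^2}$, where $g_t$ is the metric of $\Si_t$. No derivative of $g_t-g$ appears in this bound. As $\rd_tg_t=2\rho_tB_t$, the term $|B_t|^2$ absorbs the error after integration over a short interval.

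\section{The Proofs}
\noindent
Put $m:=n-1$. Unless indicated otherwise, norms, derivatives and integrals on $\Si$ refer to $g$. We first recall the variational formulae that we need; see for example \cite{HP}. If a foliation is parametrised along the curves orthogonal to its leaves, the ambient metric takes the form $g_t+\rho_t^2dt^2$, and
\begin{equation}\label{evol}
\rd_tg_t=2\rho_tB_t,\qquad \rd_t\,d\mu_t=\rho_tH\,d\mu_t,\qquad \rd_tH=J_t\rho_t.
\end{equation}
Here $J_t=-\Delta_t-Ric^M(\nu_t,\nu_t)-|B_t|^2$ is the Jacobi operator. By the Gauss equation,
\begin{equation}\label{gauss}
2J_t=-2\Delta_t+S_t-S^M-H^2-|B_t|^2,
\end{equation}
where $S_t$ is the scalar curvature of $g_t$. Therefore
\begin{equation}\label{scal}
\frac{2\,\rd_tH}{\rho_t}=-\frac{2\Delta_t\rho_t}{\rho_t}+S_t-S^M-H^2-|B_t|^2.
\end{equation}
By \eqref{gauss}, a stable minimal hypersurface satisfies
\begin{equation}\label{stab}
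\int_\Si\big(2|\nabla f|^2+Sf^2\big)d\mu\geq\int_\Si\big(S^M+|B|^2\big)f^2d\mu\qquad\text{for all }f\in C^\infty(\Si).
\end{equation}
In particular $\lambda(g)\geq S_0$ if $S^M\geq S_0$. Equality gives an infinitesimal rigidity statement and a foliation, by the arguments of \cite{FCS} and \cite[Proposition 2]{Nun}.

\begin{prop}\label{infinitesimal}
Let $S^M\geq S_0$, and let $\Si$ be a closed, two-sided, stable minimal hypersurface with $\lambda(g)=S_0$. Let $u>0$ be a first eigenfunction of $-2\Delta+S$. Then $B=0$ and $S^M=S_0$ along $\Si$, and $\Si=\Si_0$ is a leaf of a smooth constant mean curvature foliation $\{\Si_t\}$. For any such foliation, $\rho_0$ is a constant multiple of $u$.
\end{prop}

\begin{proof}
With $f=u$, inequality \eqref{stab} reads $\int_\Si(S^M-S_0+|B|^2)u^2d\mu\leq0$. This proves the first assertion. Hence $2J_0=-2\Delta+S-S_0$, and the kernel of $J_0$ is spanned by $u$. If $J_0w$ is a constant, then integration against $u$ shows that the constant is zero, so $w\in\R u$. Applied to $J_0\rho_0=H'(0)$, this proves the last assertion.

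Let $H_w$ be the mean curvature of the normal graph of $w$. The map
\[
(w,c)\mapsto\Big(H_w-c,\ \int_\Si wu\,d\mu\Big)
\]
is smooth from a neighbourhood of the origin in $C^{2,\alpha}(\Si)\times\R$ to $C^{0,\alpha}(\Si)\times\R$. Its derivative at the origin is $(w,c)\mapsto(J_0w-c,\int_\Si wu\,d\mu)$. This is Fredholm of index zero, and it is injective by the previous paragraph. The inverse function theorem gives functions $w_t$ with $w_0=0$, with $H_{w_t}$ constant, and with $\int_\Si w_tu\,d\mu=t\int_\Si u^2d\mu$. They are smooth in all variables by elliptic regularity. Differentiating at $t=0$ gives $\rd_tw_t|_{t=0}=u>0$, so their graphs foliate a neighbourhood of $\Si$.
\end{proof}

\noindent
The next two results are intrinsic. Let $g$ be \emph{any} metric on $\Si$, put $\lambda:=\lambda(g)$, and fix a function $u>0$ with $-2\Delta u+Su=\lambda u$. For a metric $\gamma$ and a function $\psi$ on $\Si$, define
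\[
\F(\gamma,\psi):=\int_\Si\Big(2|d\psi|_\gamma^2+(S_\gamma-\lambda)\psi^2\Big)d\mu_\gamma,
\]
where the number $\lambda$ is kept fixed. Then $\F$ is invariant under diffeomorphisms and vanishes at $z:=(g,u)$. We write $\F'$ and $\F''$ for its first and second derivatives at $z$, on the vector space of pairs $(h,\varphi)$ of a smooth symmetric 2-tensor and a smooth function. Set
\begin{equation}\label{EG}
E:=Ric-\frac2u\nabla^2u-\frac\lambda mg,\qquad
\kappa:=\frac\lambda mu^2+\frac12\Delta(u^2),\qquad
G:=-u^2E-\kappa g.
\end{equation}
The eigenvalue equation says that $\tr E=0$. Moreover, $g$ is $S_0$-critical exactly when $\lambda=S_0$ and $E=0$.

\begin{lem}\label{first}
We have $\F'(h,\varphi)=\int_\Si\langle G,h\rangle d\mu$. If $E=0$, then $\kappa$ is constant.
\end{lem}

\begin{proof}
The derivative in $\varphi$ vanishes by the eigenvalue equation. The linearisation of the scalar curvature is $-\Delta\tr h+\dv\dv h-\langle Ric,h\rangle$. After integration by parts, the derivative in $h$ is therefore the $L^2$ product of $h$ with
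\[
-2\,du\otimes du+\nabla^2(u^2)-\Delta(u^2)g-u^2Ric+\tfrac12\big(2|\nabla u|^2+(S-\lambda)u^2\big)g.
\]
Since $\nabla^2(u^2)=2u\nabla^2u+2\,du\otimes du$ and $2|\nabla u|^2+(S-\lambda)u^2=\Delta(u^2)$, this tensor is $G$. Diffeomorphism invariance gives $\int_\Si\langle G,\Lie_Xg\rangle d\mu=0$ for every vector field $X$, that is, $\dv G=0$. When $E=0$ this means $d\kappa=0$.
\end{proof}

\noindent
The constancy of $\kappa$ is the identity of Kim and Kim \cite{KK}. We come now to the main estimate. Expanding the scalar curvature to second order in a divergence-free gauge is the method of Fischer and Marsden \cite{FM}; it underlies the rigidity theorems \cite{BM,QY} for metrics close to a static one on a ball. The point here is that a suitable choice of $\varphi$ leaves an error which involves only the $L^2$ norm of $h$, with no gauge condition on $h$.

\begin{prop}\label{key}
There are constants $\eta,C>0$ and a linear map $h\mapsto\varphi_h$, depending only on $(\Si,g,u)$, with the following property. For every smooth symmetric 2-tensor $h$ with $\|h\|_{C^3}\leq\eta$, the function $\varphi_h$ is smooth, $\|\varphi_h\|_{C^2}\leq C\|h\|_{C^3}$, and
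\begin{equation}\label{keyineq}
\F(g+h,u+\varphi_h)\leq\int_\Si\langle G,h\rangle d\mu+C\|h\|_{L^2}^2.
\end{equation}
\end{prop}

\begin{proof}
The letter $C$ denotes constants that depend only on $(\Si,g,u)$, and $*$ denotes linear combinations of contractions.
\medskip

\noindent\emph{Step 1: the choice of $\varphi_h$.}
We use the Berger--Ebin decomposition \cite{BE}. The operator $X\mapsto\dv\Lie_Xg$ is elliptic and self-adjoint. Its kernel consists of the Killing fields, and $\dv h$ is orthogonal to these. So there is a unique smooth vector field $X$, orthogonal to the Killing fields, such that
\[
h=k+\Lie_Xg,\qquad\dv k=0.
\]
The two summands are $L^2$-orthogonal. Korn's inequality $\|X\|_{W^{1,2}}\leq C\|\Lie_Xg\|_{L^2}$ and the Schauder estimate $\|X\|_{C^{3,1/2}}\leq C\|\dv h\|_{C^{1,1/2}}$ both hold on the orthogonal complement of the Killing fields. They give
\begin{equation}\label{korn}
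\|k\|_{L^2}+\|X\|_{W^{1,2}}\leq C\|h\|_{L^2},\qquad\|k\|_{C^2}+\|X\|_{C^3}\leq C\|h\|_{C^3}.
\end{equation}
Put $\tau:=\tr k$ and
\[
\varphi_h:=X(u)-\tfrac14u\tau,\qquad\xi:=(h,\varphi_h),\qquad\xi_0:=\big(k,-\tfrac14u\tau\big).
\]
The factor $\frac14$ makes the variation $\xi_0$ preserve the measure $\psi^2d\mu_\gamma$ to first order, a normalisation borrowed from Perelman \cite{Per}. We have $\xi=\xi_0+\Lie_Xz$ and, by \eqref{korn},
\begin{equation}\label{xibounds}
\|\xi\|_{L^2}\leq C\|h\|_{L^2},\qquad\|\xi\|_{C^2}\leq C\|h\|_{C^3}.
\end{equation}
Choose $\eta$ so small that $\|\xi\|_{C^2}\leq\frac12$.
\medskip

\noindent\emph{Step 2: the Taylor remainder.}
For a metric $\gamma$, the difference between the Levi-Civita connections of $\gamma$ and $g$ is the tensor $\Gamma^l_{ij}=\frac12\gamma^{lp}(\nabla_i\gamma_{jp}+\nabla_j\gamma_{ip}-\nabla_p\gamma_{ij})$, and
\begin{equation}\label{Sformula}
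S_\gamma=\gamma^{ij}\big(Ric_{ij}+\nabla_l\Gamma^l_{ij}-\nabla_i\Gamma^l_{lj}+\Gamma^l_{lp}\Gamma^p_{ij}-\Gamma^l_{ip}\Gamma^p_{lj}\big).
\end{equation}
Thus the integrand of $\F(z+s\xi)$ with respect to $d\mu$ has the form
\[
s\,a_1*\nabla^2\xi+s^2a_2*\nabla\xi*\nabla\xi+s\,a_3*\nabla\xi+a_4,
\]
where each $a_i$ is a fixed smooth function of $(x,s\xi(x))$. For $0\leq s\leq1$, its third derivative in $s$ is bounded in absolute value by
\[
C\big(|\xi|^2|\nabla^2\xi|+|\xi||\nabla\xi|^2+|\xi|^2|\nabla\xi|+|\xi|^3\big).
\]
All terms but the second are at most $C|\xi|^2$. For the second, we integrate the divergence of the $C^1$ vector field $|\xi|\langle\xi,\nabla\xi\rangle$ and drop the non-negative term $|\xi|\,\big|\nabla|\xi|\big|^2$. This yields
\[
\int_\Si|\xi||\nabla\xi|^2d\mu\leq\int_\Si|\xi|^2|\Delta\xi|\,d\mu\leq C\|\xi\|^2_{L^2}.
\]
Taylor's theorem, Lemma \ref{first} and \eqref{xibounds} now give
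\begin{equation}\label{taylor}
\F(z+\xi)\leq\int_\Si\langle G,h\rangle d\mu+\tfrac12\F''(\xi,\xi)+C\|h\|_{L^2}^2.
\end{equation}

\noindent\emph{Step 3: removal of the Lie derivative.}
Let $\zeta$ be any pair. By diffeomorphism invariance, the derivative of $\F$ at $z+s\zeta$ vanishes on $\Lie_X(z+s\zeta)$ for all small $s$. Differentiating at $s=0$, we get
\[
\F''(\zeta,\Lie_Xz)=-\F'(\Lie_X\zeta).
\]
Take $\zeta=\xi+\xi_0$. Since $\F''$ is symmetric and $\Lie_Xz=\xi-\xi_0$,
\[
\F''(\xi,\xi)-\F''(\xi_0,\xi_0)=-\int_\Si\langle G,\Lie_X(h+k)\rangle d\mu.
\]
Now $\Lie_X(h+k)=\nabla_X(h+k)+(h+k)*\nabla X$. After an integration by parts in the first term, the right-hand side is seen to be at most $C\|X\|_{W^{1,2}}\|h+k\|_{L^2}$. By \eqref{korn},
\begin{equation}\label{gauge}
\F''(\xi,\xi)\leq\F''(\xi_0,\xi_0)+C\|h\|_{L^2}^2.
\end{equation}

\noindent\emph{Step 4: the divergence-free part.}
We write $\simeq$ for equality up to an error bounded by $C\int_\Si|k|(|k|+|\nabla k|)d\mu$. Let $\gamma_s=g+sk$ and $\psi_s=u(1-\frac s4\tau)$, so that $\frac12\F''(\xi_0,\xi_0)$ is the coefficient of $s^2$ in $\F(\gamma_s,\psi_s)$. In the expansion of $\psi_s^2d\mu_{\gamma_s}$ the coefficient of $s$ vanishes, and that of $s^2$ is $O(|k|^2)d\mu$. Also $d\psi_s=du-\frac s4(u\,d\tau+\tau\,du)$. Hence
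\begin{equation}\label{second1}
\tfrac12\F''(\xi_0,\xi_0)\simeq\int_\Si u^2\Big(\tfrac18|\nabla\tau|^2+S^{(2)}\Big)d\mu,
\end{equation}
where $S^{(2)}$ is the coefficient of $s^2$ in $S_{\gamma_s}$.

We compute in an orthonormal frame for $g$, summing over repeated indices. We have $\gamma_s^{ij}=\delta_{ij}-sk_{ij}+s^2k*k+O(s^3)$ and $\Gamma=sP+s^2k*\nabla k+O(s^3)$, where
\[
P^l_{ij}=\tfrac12(\nabla_ik_{jl}+\nabla_jk_{il}-\nabla_lk_{ij}).
\]
So \eqref{Sformula} gives
\[
S^{(2)}=-k_{ij}\big(\nabla_lP^l_{ij}-\nabla_iP^l_{lj}\big)+P^l_{lp}P^p_{ii}-P^l_{ip}P^p_{li}+\dv(k*\nabla k)+Ric*k*k.
\]
Multiply by $u^2$ and integrate by parts. Each term in which a derivative falls on $u^2$ is $\simeq0$. As $\dv k=0$, we are left with
\[
\int_\Si u^2S^{(2)}d\mu\simeq\int_\Si u^2\big(\nabla_lk_{ij}P^l_{ij}+P^l_{lp}P^p_{ii}-P^l_{ip}P^p_{li}\big)d\mu.
\]
Put $T:=\nabla_lk_{ij}\nabla_ik_{jl}$. Since $P^l_{lp}=\frac12\nabla_p\tau$ and $P^p_{ii}=-\frac12\nabla_p\tau$, the three products are
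\begin{gather*}
\nabla_lk_{ij}P^l_{ij}=T-\tfrac12|\nabla k|^2,\qquad
P^l_{lp}P^p_{ii}=-\tfrac14|\nabla\tau|^2,\\
P^l_{ip}P^p_{li}=\tfrac12T-\tfrac14|\nabla k|^2.
\end{gather*}
Moreover $\int_\Si u^2T\,d\mu\simeq-\int_\Si u^2k_{ij}\nabla_l\nabla_ik_{jl}\,d\mu\simeq0$, by the Ricci identity and $\dv k=0$. Substituting into \eqref{second1}, we find
\[
\tfrac12\F''(\xi_0,\xi_0)\simeq-\int_\Si u^2\Big(\tfrac14|\nabla k|^2+\tfrac18|\nabla\tau|^2\Big)d\mu.
\]
Since $\min u>0$, Young's inequality absorbs the error $C\int_\Si|k||\nabla k|d\mu$ into the first term. Thus $\F''(\xi_0,\xi_0)\leq C\|k\|_{L^2}^2\leq C\|h\|_{L^2}^2$. Together with \eqref{taylor} and \eqref{gauge}, this proves \eqref{keyineq}.
\end{proof}

\noindent
The absorption of the error along the foliation rests on an elementary lemma of Gronwall type.

\begin{lem}\label{ode}
Let $K\geq1$ and $0<\delta\leq\frac1{6K}$. Suppose that $y\in C^1([0,\delta))$ has $y(0)=0$, that $f\geq0$ is continuous on $[0,\delta)$, and that
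\[
y'(t)+f(t)\leq K\int_0^t\big(|y|+f\big)ds\qquad\text{for }0\leq t<\delta.
\]
Then $(1+4Kt)\,y(t)\leq-\int_0^tf\,ds$ for $0\leq t<\delta$.
\end{lem}

\begin{proof}
Fix $t$. Let $p$, $q$ and $I$ be the integrals over $[0,t]$ of $\max(y',0)$, $\max(-y',0)$ and $f$, and put $W:=p+q+I$. Then $y(t)=p-q$, and $|y|\leq p+q$ on $[0,t]$. Since $t\leq1$, the hypothesis gives $y'+f\leq KW$ on $[0,t]$. It follows that
\[
p\leq KtW\qquad\text{and}\qquad y(t)+I\leq KtW.
\]
Consequently
\[
W=2p+\big(y(t)+I\big)-2y(t)\leq3KtW-2y(t)\leq\tfrac12W-2y(t).
\]
So $W\leq-4y(t)$, and therefore $y(t)+I\leq-4Kt\,y(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Since $\lambda(g)=S_0$, Proposition \ref{infinitesimal} provides the foliation. Given any such foliation, it also allows us to scale the potential so that $u=\rho_0$. Write the ambient metric as $g_t+\rho_t^2dt^2$. Reversing $t$ changes the sign of $H$ and leaves the assertions unchanged, so it suffices to treat small $t\geq0$. Constants may now depend on the foliation, but not on $t$.

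Put $h_t:=g_t-g$ and $\psi_t:=u+\varphi_{h_t}$. As $t\to0$ we have $\|h_t\|_{C^3}\to0$. So Proposition \ref{key} applies for small $t$, and $\psi_t\to u$ uniformly. By Lemma \ref{first}, $G=-\kappa g$ with $\kappa$ constant. Since $d\mu_t=(1+\frac12\tr h_t+O(|h_t|^2))d\mu$, this gives
\[
\int_\Si\langle G,h_t\rangle d\mu\leq-2\kappa\big(A(\Si_t)-A(\Si)\big)+C\|h_t\|^2_{L^2}.
\]
From \eqref{evol}, the Cauchy--Schwarz inequality and $S^M\geq S_0$ we obtain
\[
|A(\Si_t)-A(\Si)|\leq C\int_0^t|H|\,ds,\qquad
\|h_t\|_{L^2}^2\leq t\int_0^t\|2\rho_sB_s\|^2_{L^2}ds\leq C\int_0^tD\,ds.
\]
Hence \eqref{keyineq} yields
\begin{equation}\label{Fbound}
\F(g_t,\psi_t)\leq C\int_0^t\big(|H|+D\big)ds.
\end{equation}

Next we multiply \eqref{scal} by $\psi_t^2$ and integrate over $\Si_t$. With gradients and norms taken in $g_t$, integration by parts gives
\begin{align*}
-2\int_\Si\frac{\psi_t^2}{\rho_t}\Delta_t\rho_t\,d\mu_t
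&=2\int_\Si\Big(|\nabla\psi_t|^2-\big|\nabla\psi_t-\psi_t\nabla\log\rho_t\big|^2\Big)d\mu_t\\
&\leq2\int_\Si|\nabla\psi_t|^2d\mu_t.
\end{align*}
Since $H'(t)$ is constant on $\Si_t$ and $H^2\geq0$, it follows that
\begin{equation}\label{Hineq}
2\phi(t)H'(t)+\int_\Si\big(S^M-S_0+|B_t|^2\big)\psi_t^2\,d\mu_t\leq\F(g_t,\psi_t),
\end{equation}
where $\phi(t):=\int_\Si\psi_t^2\rho_t^{-1}d\mu_t$.

Let $a:=\int_\Si u\,d\mu$ and $\beta:=\theta^{1/3}<1$. As $t\to0$, both $\phi(t)$ and $\int_\Si\rho_t\,d\mu_t$ tend to $a$, and $\psi_t/\rho_t\to1$ uniformly. Multiplying \eqref{Hineq} by $a/\phi(t)$ and using \eqref{Fbound}, we get for small $t$
\[
2aH'(t)+\beta D(t)\leq C\int_0^t\big(|H|+D\big)ds.
\]
Lemma \ref{ode}, with $y=2aH$ and $f=\beta D$, shows that for small $t$
\[
2aH(t)\leq-\beta^2\int_0^tD\,ds\leq0.
\]
We may also assume that $\int_\Si\rho_t\,d\mu_t\geq\beta a$. Then
\[
\frac d{dt}A(\Si_t)=H(t)\int_\Si\rho_t\,d\mu_t\leq-\frac\theta2\int_0^tD\,ds,
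\]
and one more integration gives \eqref{compineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
A locally area-minimising hypersurface is minimal and stable, so Theorem \ref{comp} applies. For small $|t|$ we have $A(\Si_t)\geq A(\Si)$, and \eqref{compineq} forces $D$ to vanish near $t=0$. Thus $B_t=0$ and $S^M=S_0$ near $\Si$. In particular $H=0$ and $g_t=g$. Equation \eqref{scal} becomes $-2\Delta\rho_t+S\rho_t=S_0\rho_t$, whence $\rho_t=c(t)u$ for a smooth positive function $c$. Replacing $t$ by $\int_0^tc\,ds$ brings the metric to the form $g+u^2dt^2$.

For the second assertion we use a continuation argument, as in \cite{BBN,Nun}. What we have just proved applies also to two-sided immersions, after pulling the metric back by the normal exponential map; it then gives a local isometry into $M$. Give $\Si\times\R$ the complete metric $g+u^2dt^2$. A local isometry of a connected manifold is determined by its 1-jet at one point. So the isometry found above extends to a local isometry $\Phi:\Si\times(b_-,b_+)\to M$ on a maximal interval.

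Suppose that $b_+<\infty$. As $\Phi$ is Lipschitz and $M$ is complete, $\Phi$ extends continuously to $t=b_+$. In local coordinates the equation $\nabla d\Phi=0$ bounds all the derivatives of $\Phi$, so the extension is smooth. Then $\Phi(\cdot,b_+)$ is an immersion with induced metric $g$ and unit normal $u^{-1}\rd_t\Phi$. It is homotopic to $\Si$ and has the same area, so it also minimises area. The first part gives a local isometry from $\Si\times(b_+-\delta,b_++\delta)$ to $M$ with the same 1-jet as $\Phi$ along $t=b_+$. Both maps preserve geodesics, so they agree on the overlap. This contradicts maximality. Hence $b_+=\infty$, and likewise $b_-=-\infty$. Being a local isometry from a complete manifold to a connected one, $\Phi$ is a covering map.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{einstein} and \ref{positive}]
Corollary \ref{einstein} is the case $u=1$ of Theorem \ref{split}. In Corollary \ref{positive}(a), inequality \eqref{stab} with $f=1$ gives $Ric\geq(n-2)g$. By Bishop's theorem $A(\Si)\leq\Vol(\Sp^{n-1})$, with equality only for the unit sphere.

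For (b) we quote \cite[Proposition 3.1]{Men}, which makes no assumption on $Ric^M$. It states that a closed, two-sided, stable minimal hypersurface of a 5-manifold with $\inf S^M>0$ satisfies
\[
\Big(\frac{\inf S^M}{12}\Big)^2A(\Si)\leq\Vol(\Sp^4)+\frac1{12}\int_\Si\Big|Ric-\frac S4g\Big|^2d\mu,
\]
with equality only if $\Si$ is a round sphere. This gives the inequality in (b). If equality holds in (b), then $\Si$ is round and has area $\Vol(\Sp^4)$, so it is the unit sphere. In both cases Corollary \ref{einstein}(a) gives the splitting.
\end{proof}

\section{Strictly Area-Minimising Hypersurfaces with\\ Prescribed Induced Metric}
\noindent
It remains to show that neither the hypothesis nor the conclusions of Theorems \ref{split} and \ref{comp} can be improved. We start with Theorem \ref{converse}.

The idea is as follows. If $E\not\equiv0$, then moving $g$ in the direction $-E$ raises $\lambda$ to first order without changing the area element. This is a variant of Bourguignon's deformation along the Ricci tensor. The first-order gain pays for a second-order increase of the area element. We then stack the resulting metrics, with a large multiple of the first eigenfunction as lapse, so that the ambient scalar curvature is close to $\lambda$. This last device is the collar construction of Mantoulidis and Schoen \cite{MS}. It was extended to the borderline case on $\Sp^2$ by Chau and Martens \cite{CM} and developed further by Li and Mantoulidis \cite{LM}.

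\begin{proof}[Proof of Theorem \ref{converse}]
Let $u$ and $E$ be as in \eqref{EG}, with $\int_\Si u^2d\mu=1$. Regard $E$ as a trace-free symmetric endomorphism, and define
\[
\gamma_s:=e^{2s^2/m}\,g\big(e^{-sE}\,\cdot\,,\cdot\big).
\]
Then $\gamma_0=g$, $\rd_s\gamma_s|_{s=0}=-E$ and $d\mu_{\gamma_s}=e^{s^2}d\mu$. The eigenvalue $\lambda(\gamma_s)$ is simple. So it depends smoothly on $s$, as does its positive eigenfunction $u_s$ of unit norm in $L^2(d\mu_{\gamma_s})$. Since $\lambda(\gamma_s)-\lambda(g)=\F(\gamma_s,u_s)$, Lemma \ref{first} gives
\[
\frac d{ds}\Big|_{s=0}\lambda(\gamma_s)=\int_\Si u^2|E|^2d\mu.
\]
By hypothesis, either $\lambda(g)>S_0$, or $\lambda(g)=S_0$ and $E\not\equiv0$. In both cases there are $c>0$ and $s_0\in(0,1]$ such that
\begin{equation}\label{gain}
\lambda(\gamma_s)\geq S_0+cs\qquad\text{for }0\leq s\leq s_0.
\end{equation}

Let $\Sp^1=\R/\pi\mathbb{Z}$ and $s=s(t):=s_0\sin^2t$. For a constant $L>0$, give $M=\Si\times\Sp^1$ the metric
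\[
\gamma_{s(t)}+L^2u_{s(t)}^2\,dt^2.
\]
By \eqref{evol}, the slices have
\[
B_t=\frac{\dot s}{2Lu_s}\,\rd_s\gamma_s,\qquad H=\frac{2s\dot s}{Lu_s}.
\]
This proves (a). Since $\dot s^2\leq4s$ and $|\ddot s|\leq2$, there is a constant $C$, independent of $L$, such that
\[
\frac{2|\rd_tH|}{Lu_s}+H^2+|B_t|^2\leq\frac{Cs}{L^2}.
\]
The first two terms on the right of \eqref{scal} add up to $\lambda(\gamma_s)$. So \eqref{gain} gives
\[
S^M\geq S_0+(c-CL^{-2})\,s,
\]
and (b) holds when $L$ is large.

For (c), let $\Si'$ be a closed embedded hypersurface homologous to $\Si\times\{0\}$ modulo $2$. The projection $\Si'\to(\Si,g)$ has degree one modulo $2$, so it is onto. At a point where $\Si'$ has unit normal $\nu'$, its Jacobian is $e^{-s^2}|\langle\nu',\nu_t\rangle|$. By the area formula,
\[
A(\Si\times\{0\})\leq\int_{\Si'}e^{-s^2}d\mu_{\Si'}\leq A(\Si').
\]
Equality requires $s=0$ on $\Si'$. Then $\Si'$ is contained in $\Si\times\{0\}$, and so equals it.
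\end{proof}

\noindent
Suppose that $g$ has constant scalar curvature $S_0$ and is not Einstein. Then $\lambda(g)=S_0$ and the first eigenfunction is constant, so $g$ is not $S_0$-critical. By Proposition \ref{infinitesimal} and the Gauss equation, the hypersurface just constructed has properties (i)--(iii) of the Introduction. Thus the behaviour found in \cite[Proposition 9]{Mor} for certain product metrics occurs for every non-Einstein metric of constant scalar curvature.
\medskip

\noindent
Next, Theorem \ref{comp} is false for every $\theta>1$. Let $g$ be Einstein with $S=S_0$, and consider the metric $e^{-2t^4}g+dt^2$ for small $|t|$. The slice $t=0$ satisfies (i) and (ii), so it is stable. The slices have $\rho_t=1$ and $H=-4mt^3$, and \eqref{scal} gives $S^M-S_0=24mt^2+O(t^4)\geq0$. Hence
\begin{align*}
A(\Si)-A(\Si_t)&=mA(\Si)t^4+O(t^8),\\
\frac12\int_0^t(t-s)D(s)\,ds&=mA(\Si)t^4+O(t^6).
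\end{align*}

\noindent
Finally, known results on quasi-Einstein metrics tell us exactly when the warping factor in Theorem \ref{split} is needed.

\begin{prop}\label{examples}
An $S_0$-critical metric with non-constant potential exists on some closed $(n-1)$-manifold if and only if $S_0>0$ and $n\geq4$.
\end{prop}

\begin{proof}
For $S_0\leq0$ the potential is constant by \cite{KK}. Indeed, $\kappa$ is constant by Lemma \ref{first}, and multiplying its definition by $\Delta(u^2)$ and integrating gives
\[
\frac12\int_\Si\big(\Delta(u^2)\big)^2d\mu=\frac{S_0}m\int_\Si|\nabla(u^2)|^2d\mu\leq0.
\]
For $n=3$ we quote \cite[Theorem 1.2]{CSW}: every quasi-Einstein metric on a closed surface has constant potential.

Now let $S_0>0$. For $2\leq p\leq6$, B\"ohm \cite{Boh} constructed infinitely many pairwise non-isometric Einstein metrics on $\Sp^{p+1}\times\Sp^2$ with the same positive Einstein constant. They have the form $g+u^2g_{\Sp^2}$, where $g$ is a rotationally symmetric metric on $\Sp^{p+1}$ and $u$ is a positive radial function. The Ricci tensor of such a metric, restricted to the first factor, is $Ric-2u^{-1}\nabla^2u$. So, after scaling, $g$ is $S_0$-critical with potential $u$. If $u$ is constant, then $g$ is Einstein and rotationally symmetric, hence round, and the metric is the standard product. All the other metrics therefore have non-constant $u$. This covers $4\leq n\leq8$.

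For $n\geq9$, scale the example on $\Sp^3$ so that $Ric-2u^{-1}\nabla^2u=\frac{S_0}{n-1}g$. Its product with a round $(n-4)$-sphere of Einstein constant $\frac{S_0}{n-1}$ satisfies \eqref{qe} with the same $u$.
\end{proof}

\noindent
For these metrics the slices of $g+u^2dt^2$ minimise area, since the projection to $\Si$ does not increase distances. Their normal Ricci curvature is $-u^{-1}\Delta u\not\equiv0$. So they have no product neighbourhood, although by Theorem \ref{split} the ambient metric near them is completely determined.

\end{document}
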